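\documentclass[a4paper, reqno, 12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathptmx,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Om}{\Omega}
\newcommand{\cOm}{\overline{\Omega}}
\newcommand{\ddc}{dd^c}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Monge-Amp\`ere equations and totally real submanifolds]{A H\"older regularity theorem for complex Monge-Amp\`ere equations with measures on totally real submanifolds}
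\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet problem for the complex Monge-Amp\`ere equation on a strictly pseudoconvex domain of $\C^n$, with a smooth measure on an arbitrary smooth totally real submanifold as right-hand side. We prove that the solution is H\"older continuous with every exponent less than one. This extends the H\"older regularity theorem of Bedford and Taylor to singular measures. It also answers, up to the Lipschitz endpoint, the Dirichlet version of a question of Berman.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Om\subset\C^n$ be a bounded strictly pseudoconvex domain with smooth boundary, and let $dV$ denote Lebesgue measure. Given a positive measure $\mu$ on $\Om$ and a continuous function $\varphi$ on $\partial\Om$, we consider the Dirichlet problem
\begin{equation}\label{DP}
\begin{cases}
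u\in\PSH(\Om)\cap C(\cOm),\\
(\ddc u)^n=\mu,\\
u|_{\partial\Om}=\varphi.
\end{cases}
\end{equation}

Existence and uniqueness for this problem and its variants are known in great generality. Ko\l odziej \cite{Kol95} found a bounded solution whenever there is a bounded subsolution. Cegrell \cite{Ceg04} treated all finite measures vanishing on pluripolar sets. Do, Do, Le and Pham \cite{DDLP} solved the non-pluripolar equation with prescribed singularities. These theorems apply to very singular measures, and they leave open how regular the solutions are.

When $\mu$ has a density, the basic regularity theorem is due to Bedford and Taylor \cite{BT76}: if $\mu=g^ndV$ with $g\in C^{\beta}(\cOm)$ and if $\varphi\in C^{2\beta}(\partial\Om)$, then $u\in C^\beta(\cOm)$. Here $0<\beta<1$, and $C^{2\beta}$ means $C^{0,2\beta}$ for $\beta\le1/2$ and $C^{1,2\beta-1}$ for $\beta>1/2$. Densities in $L^p$ were treated in \cite{GKZ08}, and Huang and Zhang \cite{HZ26} recently obtained global $C^{2,\beta}$ estimates for positive H\"older densities.

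Much less is known when $\mu$ is singular. The model examples are carried by a smooth submanifold $S$ of real dimension $n$ which is \emph{totally real}, that is, $T_aS\cap iT_aS=\{0\}$ for every $a\in S$. The $n$-dimensional Hausdorff measure $\sigma$ of $S$ vanishes on pluripolar sets. For $S=\R^n$, it is a multiple of the Monge-Amp\`ere measure of the Lipschitz function $\sum|\im z_j|$.

On compact K\"ahler manifolds, Pham \cite{Hie10} proved the H\"older continuity of potentials of measures on real hypersurfaces, and Vu \cite{Vu18} did so for all generic submanifolds. For $S$ as above, \cite[Theorem 1.1]{Vu18} gives the exponents below $\frac{2}{3n(n+1)}$. For the problem \eqref{DP}, H\"older continuity follows from the subsolution theorem of Nguyen \cite{Ng20}, whose proof gives an exponent below $\frac1{2n+1}$. On the other hand, Sadullaev and Zeriahi \cite{SZ16} showed that the extremal function of a compact such $S$ is Lipschitz. Berman asked for the optimal regularity of the potential of $\sigma$ on a compact K\"ahler manifold, and the expected answer is Lipschitz continuity \cite[Question 20]{DGZ16}. For domains, the question takes the following form.

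\begin{question}\label{question}
Let $S\subset\Om$ be a compact smooth totally real submanifold of dimension $n$, let $\mu$ be a smooth positive volume form on $S$, and let $\varphi$ be smooth. What is the optimal regularity of the solution of \eqref{DP}?
\end{question}

We show that the theorem of Bedford and Taylor remains true, with the same exponent, when a measure on $S$ is added to the right-hand side.

\begin{theorem}\label{main}
Let $S\subset\Om$ be an embedded $C^\infty$ totally real submanifold of dimension $n$, and let $0<\beta<1$. Let $f\in C^\beta(S)$ and $g\in C^\beta(\cOm)$ be nonnegative, with $f$ compactly supported in $S$, and let $\varphi\in C^{2\beta}(\partial\Om)$. Then the solution $u$ of \eqref{DP} with
$$\mu=f^n\sigma+g^ndV$$
belongs to $C^\beta(\cOm)$, and
$$\|u\|_{C^\beta(\cOm)}\le C\big(\|f\|_{C^\beta}+\|g\|_{C^\beta}+\|\varphi\|_{C^{2\beta}}\big),$$
where $C$ depends only on $\Om$, $S$, $\operatorname{supp}f$ and $\beta$.
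\end{theorem}

No symmetry, real analyticity or polynomial convexity of $S$ is assumed, and $f$ and $g$ may vanish. The exponent is sharp, as the function $-(1+\re z_1)^\beta$ on the unit ball already shows for $f=g=0$ and $n\ge2$. For smooth data, the theorem determines the critical H\"older exponent in Question \ref{question}: it equals one in every dimension.

\begin{corollary}\label{cor1}
In the situation of Question \ref{question}, the solution belongs to $C^\beta(\cOm)$ for every $\beta<1$, and it is differentiable at no point of $S$.
\end{corollary}

The proof also covers equations of mean field type, with either sign.

\begin{corollary}\label{cor2}
Let $S,\beta,f,\varphi$ be as in Theorem \ref{main} and let $\lambda\in\R$. If $u\in\PSH(\Om)\cap C(\cOm)$ satisfies $(\ddc u)^n=e^{\lambda u}f^n\sigma$ and $u|_{\partial\Om}=\varphi$, then $u\in C^\beta(\cOm)$.
\end{corollary}

We do not prove Lipschitz continuity, and we do not treat compact K\"ahler manifolds. Remark \ref{final} locates the two restrictions in the proof.

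The argument of Bedford and Taylor, which goes back to Walsh \cite{Wal68}, compares $u$ with its translates. It fails here because translations move $S$. Maps that slide $S$ along itself are only available near $S$, and cutting them off costs a fixed multiple of the quantity to be estimated. We avoid this loss in three steps, arguing by contradiction.

First, we let $K\subset S$ be the set where the H\"older quotients are comparable to their supremum. Using translations by polynomial vector fields, we show that these quotients are negligible outside the polynomial hull $\widehat K$. Second, we show that a nonempty relatively open subset of $K$ consists of peak points of $\widehat K$. Third, the cut-off costs nothing at a peak point, so the quotients are negligible there too. This contradicts the definition of $K$.

Some of the tools are classical. The variable translations are in the spirit of Kiselman's work \cite{Kis78}. We approximate maps holomorphically in shrinking tubes as in H\"ormander and Wermer \cite{HW68}, we glue as in Richberg \cite{Ric68}, and we pass from $S$ to the normal directions by half-discs as in \cite{SZ16}.

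Section \ref{secpre} collects known facts and barriers. Section \ref{secpeak} is devoted to peak points, and Section \ref{sectrans} to translations along $S$. The central estimate is established in Section \ref{secest}. From it we deduce Theorem \ref{main} and its corollaries in Section \ref{secproof}.

\section{Preliminaries}\label{secpre}

We fix $\Om$, $S$, a nonempty compact set $L\subset S$, exponents $0<\alpha\le\beta<1$ and a number $\Gamma\ge0$. The letter $C$ denotes constants depending only on these data, and on a base point of $S$ when one has been chosen. H\"older norms refer to the Euclidean distance, and $\varrho$ is a smooth strictly plurisubharmonic defining function of $\Om$.

\subsection{The complex Monge-Amp\`ere operator}
We use freely that $(\ddc\,\cdot\,)^n$ commutes with biholomorphic maps, is continuous under uniform convergence, and does not decrease when a plurisubharmonic function is added \cite{BT76,BT82}. We also need the following facts.

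\begin{proposition}\label{facts}
Let $D\subset\C^n$ be a bounded open set, let $v,w\in\PSH(D)\cap C(\overline D)$, and let $\nu$ be a positive measure on $D$ vanishing on pluripolar sets.
\begin{itemize}
\item[(i)] If $(\ddc v)^n\ge(\ddc w)^n$, then $v-w\le\max_{\partial D}(v-w)$ in $D$.
\item[(ii)] If $(\ddc v)^n\ge\nu$ and $(\ddc w)^n\ge\nu$, then $(\ddc\max\{v,w\})^n\ge\nu$.
\item[(iii)] If $(\ddc v)^n\ge p^n\nu$ and $(\ddc w)^n\ge q^n\nu$ for bounded Borel functions $p,q\ge0$, then $(\ddc(v+w))^n\ge(p+q)^n\nu$.
\end{itemize}
\end{proposition}

Item (i) is the comparison principle \cite{BT82}, and (ii) can be found in \cite[Lemma 2.5]{DDLP}. Item (iii) follows by expanding the power and applying Dinew's inequality for mixed Monge-Amp\`ere measures \cite{Din09}.

\begin{theorem}\cite[Theorem B]{Ng20}\label{nguyen}
Suppose that $\mu\le(\ddc\chi)^n$, where $\chi\in\PSH(\Om)$ is H\"older continuous on $\cOm$ and vanishes on $\partial\Om$. If $\varphi$ is H\"older continuous, then \eqref{DP} has a solution which is H\"older continuous on $\cOm$ with some positive exponent.
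\end{theorem}

\subsection{Barriers}

\begin{lemma}\label{lemchi}
There is a function $\chi\in\PSH(\Om)$, Lipschitz on $\cOm$ and vanishing on $\partial\Om$, such that
$$(\ddc\chi)^n\ge\mathbf 1_L\sigma+dV.$$
\end{lemma}

\begin{proof}
Let $a\in L$. Choose real functions $r_1,\dots,r_n\in C_c^\infty(\Om)$ which define $S$ near $a$ and have independent differentials there. Since $S$ is totally real, $\partial r_1\wedge\dots\wedge\partial r_n\ne0$ near $a$. Put $\chi_\eps=\sum_j(r_j^2+\eps^2)^{1/2}+A\varrho$. For a large $A$ independent of $\eps$,
$$\ddc\chi_\eps\ge\sum_j\theta_\eps(r_j)\,dr_j\wedge d^cr_j,\qquad\text{where }\theta_\eps(t)=\eps^2(t^2+\eps^2)^{-3/2}.$$
Hence $(\ddc\chi_\eps)^n\ge c\prod_j\theta_\eps(r_j)\,dV$ near $a$, with $c>0$. As $\eps\to0$, we have $\theta_\eps\to2\delta_0$ weakly and $\chi_\eps\to\chi_a:=\sum_j|r_j|+A\varrho$ uniformly. So $\chi_a$ is plurisubharmonic and $(\ddc\chi_a)^n\ge c'\sigma$ near $a$, with $c'>0$. We take for $\chi$ a large multiple of the sum of $\varrho$ and finitely many functions $\chi_a$.
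\end{proof}

This function $\chi$ is fixed from now on. The lemma shows in particular that $\mathbf 1_L\sigma$ vanishes on pluripolar sets.

\begin{definition}\label{defnorm}
A \emph{normalized solution} is a solution $u$ of \eqref{DP} with $\mu=f^n\sigma+g^ndV$, where
\begin{itemize}
\item[(i)] $0\le f\le1$, $f=0$ on $S\setminus L$, and $|f(x)-f(y)|\le|x-y|^\beta+\Gamma|u(x)-u(y)|$ for $x,y\in S$;
\item[(ii)] $0\le g\le1$ and $|g(z)-g(w)|\le|z-w|^\beta$ for $z,w\in\cOm$;
\item[(iii)] $\|\varphi\|_{C^{2\beta}}\le1$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lembdry}
Every normalized solution satisfies $|u|\le C$ and
$$|u(z)-u(\zeta)|\le C|z-\zeta|^\beta\qquad\text{for }z\in\cOm,\ \zeta\in\partial\Om.$$
\end{lemma}

\begin{proof}
Fix $\zeta\in\partial\Om$ and put $p(z)=c|z-\zeta|^2-\varrho(z)$, with $c>0$ so small that $-p$ is plurisubharmonic. Then $-p^\beta$ is plurisubharmonic too. By Taylor's formula there is a real affine function $\ell$, with $\ell(\zeta)=\varphi(\zeta)$ and $|\nabla\ell|\le C$, such that $|\varphi-\ell|\le Cp^\beta$ on $\partial\Om$. The comparison principle and the maximum principle give
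$$\ell-Cp^\beta+\chi\le u\le\ell+Cp^\beta\qquad\text{on }\cOm.$$
It remains to note that $p(z)+|\chi(z)|\le C|z-\zeta|$.
\end{proof}

\subsection{Moduli of continuity}\label{secmod}
For $b\ge0$ and a normalized solution $u$, we set
$$\omega_b(s)=\max\{s^\beta,\,bs^\alpha\},\qquad M(u,b)=\sup_{z,w\in\cOm,\ z\ne w}\frac{|u(z)-u(w)|}{\omega_b(|z-w|)}.$$
If $u\in C^\alpha(\cOm)$ and $b>0$, then $M(u,b)$ is finite. When $1\le M(u,b)<\infty$, we write $M=M(u,b)$ and define
$$m(s)=M\omega_b(s),\qquad W(z)=\sup_{w\in\cOm\setminus\{z\}}\frac{(u(w)-u(z))^+}{m(|w-z|)}.$$
Thus $0\le W\le1$ and $\sup_{\cOm}W=1$. The function $m$ is increasing and satisfies
\begin{equation}\label{scal}
s^\beta\le\frac{m(s)}M,\qquad m(ts)\le t^\alpha m(s)\ \ (0\le t\le1),\qquad m(ts)\le t^\beta m(s)\ \ (t\ge1).
\end{equation}
Moreover, Definition \ref{defnorm} gives
\begin{equation}\label{modf}
|f(x)-f(y)|\le(1+\Gamma)\,m(|x-y|)\qquad\text{for }x,y\in S.
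\end{equation}

\section{Peak points on totally real submanifolds}\label{secpeak}

For a compact set $K\subset\C^n$, let $\widehat K$ be its polynomial hull. We call $a\in K$ a \emph{peak point} if there is an entire function $H$ with $H(a)=1$ and $|H|<1$ on $\widehat K\setminus\{a\}$. A point of $K$ farthest from the origin is always a peak point. If $K$ lies in a totally real submanifold, all nearby points of $K$ are peak points as well.

\begin{theorem}\label{thmpeak}
Every nonempty compact set $K\subset S$ has a nonempty relatively open subset consisting of peak points.
\end{theorem}

\begin{proof}
It is enough to obtain $H(a)=1$ and $|H|<1$ on $K\setminus\{a\}$. Indeed, in that case $|H|\le1$ on $\widehat K$, and for $z\in\widehat K$ and $1\le j\le n$,
$$|z_j-a_j|\,|H(z)|^N\le\max_{x\in K}|x_j-a_j|\,|H(x)|^N\longrightarrow0\qquad(N\to\infty).$$
So $|H(z)|=1$ forces $z=a$.

Let $a_0\in K$ maximize $|z|$ on $K$, and put $\psi(z)=|z|^2-|a_0|^2$. Then $\psi\le0$ on $K$. For $a\in K$ close to $a_0$, set
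$$\delta=-\psi(a)\ge0,\qquad\ell(z)=2\sum_j(z_j-a_j)\overline{a_j}.$$
We have
\begin{equation}\label{eqell}
\re\ell(z)=\psi(z)+\delta-|z-a|^2.
\end{equation}
If $\delta=0$, we take $H=e^\ell$. Assume from now on that $\delta>0$.

Since $S$ is totally real of dimension $n$, the differential of a local parametrization of $S$ extends to a complex linear automorphism of $\C^n$. Hence restriction to $S$ maps the holomorphic polynomials of degree at most $2$ isomorphically onto the complex valued $2$-jets on $S$ at $a$. This isomorphism depends continuously on $a$. Let $h$ be the polynomial with the same $2$-jet as $\psi|_S$. Then $h(a)=-\delta$, and there is $C_1$, independent of $a$ near $a_0$, such that
$$|h(x)-\psi(x)|\le C_1|x-a|^3\quad\text{and}\quad|h(x)|\le C_1\qquad\text{for }x\in K.$$
We define
$$H=-\frac h\delta\,e^{\ell/\delta}.$$
Then $H(a)=1$, and by \eqref{eqell},
\begin{equation}\label{eqH}
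\delta\log|H(x)|=\delta\log\frac{|h(x)|}\delta+\psi(x)+\delta-|x-a|^2.
\end{equation}

Let $x\in K$ with $0<|x-a|\le1/(2C_1)$. We use $\log t\le t-1$ and $|h|\le-\psi+|h-\psi|$ on $K$. They give
$$\delta\log|H(x)|\le|h(x)|+\psi(x)-|x-a|^2\le|h(x)-\psi(x)|-|x-a|^2\le-\tfrac12|x-a|^2<0.$$
If $x\in K$ and $|x-a|\ge1/(2C_1)$, then \eqref{eqH} gives
$$\delta\log|H(x)|\le\delta\log\frac{C_1}\delta+\delta-\frac1{4C_1^2}.$$
This is negative when $\delta$ is small, hence for all $a$ close enough to $a_0$.
\end{proof}

\section{Translations along a totally real submanifold}\label{sectrans}

In this section we fix $a\in S$ and write $d(z)=\operatorname{dist}(z,S)$. The function $d^2$ is smooth near $a$. We parametrize $S$ near $a$ by
$$\Phi(x)=a+A(x+\gamma(x)),$$
where $x\in\R^n$ is close to $0$, $A\in GL_n(\C)$, $\gamma\in C_c^\infty(\R^n,\C^n)$, $\gamma(0)=0$ and $D\gamma(0)=0$. We write $\Phi^*\sigma=\mathcal J\,dx$, with $\mathcal J$ smooth and positive.

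If $S$ is real analytic, the map $\Phi(x)\mapsto\Phi(x+\tau)$ extends holomorphically, and composing $u$ with it gives an approximate subsolution. The following proposition is a substitute for smooth $S$.

\begin{proposition}\label{proptrans}
There are constants $r_0>0$, $j_0$ and $C_0$ with the following property. Let $u$ be a normalized solution with right-hand side $\mu$ and with $1\le M(u,b)<\infty$, and let $m$ and $W$ be as in Section \ref{secmod}. Let $J\ge j_0$, $r=2^{-J-1}$ and $B=B(a,r)\Subset\Om$, and let $\tau\in\R^n$ with $|\tau|\le r_0$. Then there is $v\in\PSH(B)\cap C(\overline B)$ such that
\begin{itemize}
\item[(i)] $(\ddc v)^n\ge\mu$ in $B$;
\item[(ii)] $v-u\le C_0(W+r)\,m(|\tau|)$ on $\overline B$;
\item[(iii)] $v(\Phi(x))\ge u(\Phi(x+\tau))$ whenever $\Phi(x)\in B$.
\end{itemize}
\end{proposition}

We first approximate the translation by holomorphic maps on shrinking tubes. Fix an integer $N\ge3/\alpha$.

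\begin{lemma}\label{lemT}
There are $r_0>0$ and $j_0$ such that, for $j\ge j_0$ and $|\tau|\le r_0$, there is an injective holomorphic map $T_j$ from $U_j=\{z\in B(a,2r_0):d(z)<2^{1-j}\}$ into $\Om$ satisfying:
\begin{itemize}
\item[(i)] $|T_j(z)-z|+\|DT_j(z)-I\|\le C|\tau|$ on $U_j$;
\item[(ii)] $|T_{j+1}-T_j|\le C2^{-Nj}|\tau|$ on $U_{j+1}$;
\item[(iii)] if $\Phi(x)\in B(a,r_0)$, there is a point $z_j(x)\in U_j$ with $T_j(z_j(x))=\Phi(x+\tau)$ and $|z_j(x)-\Phi(x)|\le C2^{-Nj}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\gamma(x)=\int\widehat\gamma(\eta)e^{i\eta\cdot x}d\eta$ and define entire maps
$$\gamma_j(\zeta)=\int_{|\eta|\le2^j}\widehat\gamma(\eta)e^{i\eta\cdot\zeta}d\eta,\qquad\Phi_j(\zeta)=a+A(\zeta+\gamma_j(\zeta)).$$
Put $\kappa=8\|A^{-1}\|$ and $\Sigma_j=\{|\im\zeta|<\kappa2^{-j}\}$. We have $|e^{i\eta\cdot\zeta}|\le e^\kappa$ for $\zeta\in\Sigma_j$ and $|\eta|\le2^j$, and $\widehat\gamma$ decays rapidly. Therefore
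\begin{equation}\label{eqgamma}
\|\gamma_j\|_{C^2(\Sigma_j)}\le C,\qquad\|\gamma_{j+1}-\gamma_j\|_{C^1(\Sigma_{j+1})}+\|\gamma-\gamma_j\|_{C^1(\R^n)}\le C2^{-Nj}.
\end{equation}

Choose $\rho>0$ small and $j_0$ large, so that $\|D\gamma_j\|\le1/2$ on the convex set $\Pi_j=\Sigma_j\cap\{|\re\zeta|<\rho\}$ for all $j\ge j_0$. Then $\Phi_j$ is bi-Lipschitz on $\Pi_j$, uniformly in $j$. By the contraction principle,
\begin{equation}\label{eqcover}
\Phi_j(B(\zeta,t))\supset B(\Phi_j(\zeta),4t/\kappa)\qquad\text{whenever }B(\zeta,t)\subset\Pi_j.
\end{equation}

Take $r_0<\rho/4$ small, and increase $j_0$ as needed below. For $z\in U_j$ there is $x\in\R^n$ with $|x|<\rho/4$ and $|z-\Phi(x)|<2^{1-j}$. Hence $|z-\Phi_j(x)|<2^{2-j}$. By \eqref{eqcover} with $t=\kappa2^{-j}$, we can write $z=\Phi_j(\zeta_j)$ with $\zeta_j\in\Pi_j$ and $|\re\zeta_j|<\rho/2$. We define
\begin{equation}\label{eqT}
T_j(z)=\Phi_j(\zeta_j+\tau)=z+\int_0^1D\Phi_j(\zeta_j+t\tau)\,\tau\,dt.
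\end{equation}
This map is holomorphic and injective, and $DT_j(z)=D\Phi_j(\zeta_j+\tau)D\Phi_j(\zeta_j)^{-1}$. This proves (i), which also shows that $T_j(U_j)\subset\Om$ when $r_0$ is small.

For $z\in U_{j+1}$, \eqref{eqgamma} gives
$$|\zeta_{j+1}-\zeta_j|\le C|\Phi_j(\zeta_{j+1})-\Phi_j(\zeta_j)|=C|\Phi_j(\zeta_{j+1})-\Phi_{j+1}(\zeta_{j+1})|\le C2^{-Nj}.$$
Now (ii) follows from \eqref{eqT} and \eqref{eqgamma}.

Finally, by \eqref{eqgamma} and \eqref{eqcover}, $\Phi(x+\tau)=\Phi_j(\zeta)$ for some $\zeta\in\Pi_j$ with $|\zeta-x-\tau|\le C2^{-Nj}$. The point $z_j(x)=\Phi_j(\zeta-\tau)$ satisfies (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{proptrans}]
Increase $j_0$ so that $2^{-j_0}<r_0$, and write $m$ for $m(|\tau|)$. No constant below depends on $J$. All sets are understood as subsets of $\overline B$, on which $d\le2^{-J-1}$.

\emph{Step 1: gluing.} By Lemma \ref{lemT} (ii), \eqref{scal} and $N\alpha\ge3$, there is $C_1$ such that, for $j>J$,
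$$|u\circ T_j-u\circ T_{j-1}|\le e_j:=C_18^{-j}m\qquad\text{on }\{d\le2^{-j}\}.$$
Choose a smooth function $\vartheta:\R\to[0,1]$ equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[1/2,\infty)$. Put $\vartheta_j=\vartheta(4^jd^2)$, so that $\|D^2\vartheta_j\|\le C4^j$. Set $c_J=0$, $c_j=e_{J+1}+\dots+e_j$ and
$$v_J=u\circ T_J,\qquad v_j=u\circ T_j+c_j-2e_j\vartheta_j\quad(j>J).$$
We define $V_J=v_J$ and, for $j>J$,
$$V_j=\begin{cases}\max\{V_{j-1},v_j\}&\text{on }\{d\le2^{-j}\},\\ V_{j-1}&\text{elsewhere}.\end{cases}$$

We claim that
\begin{equation}\label{eqinner}
V_j=u\circ T_j+c_j\qquad\text{on }\{d\le2^{-j-1}\}.
\end{equation}
This holds for $j=J$. If it holds for $j-1$, then on $\{d\le2^{-j}\}$ we have
$$-2e_j\vartheta_j\le v_j-V_{j-1}\le2e_j(1-\vartheta_j).$$
Hence $v_j\ge V_{j-1}$ where $\vartheta_j=0$, which gives \eqref{eqinner} for $j$.

The same inequalities show that $v_j\le V_{j-1}$ where $\vartheta_j=1$, so $V_j=V_{j-1}$ near $\{d=2^{-j}\}$. Consequently $V_j$ is locally the maximum of finitely many functions $v_i$, and $0\le V_j-V_{j-1}\le2e_j$. Thus $V_j$ converges uniformly on $\overline B$ to a function $V$ with
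\begin{equation}\label{eqV}
V\le u\circ T_J+C8^{-J}m.
\end{equation}

Let $q=C_2m|z-a|^2$, with $C_2$ so large that $q-2e_j\vartheta_j$ is plurisubharmonic for all $j>J$. Then $V_j+q$ and $V+q$ are plurisubharmonic in $B$. With a constant $C_3$ to be chosen, we set
$$v=V+q+C_3m\,\big(\chi-\min_{\overline B}\chi\big).$$

Since $\chi$ is Lipschitz, \eqref{eqV} gives $v\le u\circ T_J+Crm$. By Lemma \ref{lemT} (i), $u\circ T_J-u\le CWm$. This proves (ii). By Lemma \ref{lemT} (i) and (iii), $T_j(\Phi(x))\to\Phi(x+\tau)$. So (iii) follows from \eqref{eqinner}.

\emph{Step 2: the absolutely continuous part.} We have $(\ddc(u\circ T_i))^n\ge\tilde g^{\,n}dV$, where
$$\tilde g=(g\circ T_i)\,|\det DT_i|^{2/n}\ge g-C|\tau|^\beta\ge g-Cm.$$
For $C_3$ large, Proposition \ref{facts} (iii) gives $(\ddc(v_i+q+C_3m\chi))^n\ge g^ndV$ for every $i$. This inequality is preserved by finite maxima and uniform limits. Hence $(\ddc v)^n\ge g^ndV$.

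\emph{Step 3: the singular part.} Let $\phi\in C_c(B)$ be nonnegative, extended by zero, and let $O_j=B\cap\{d<2^{-j-1}\}$. For large $j$, Lemma \ref{lemT} (iii) gives $d(z_j(x))<2^{-j-1}$. By \eqref{eqinner},
\begin{align*}
\int\phi\,(\ddc(V_j+q))^n&\ge\int_{O_j}\phi\,(\ddc(u\circ T_j))^n=\int_{T_j(O_j)}\phi\circ T_j^{-1}\,d\mu\\
&\ge\int_{\Phi^{-1}(B)}\phi(z_j(x))\,f(\Phi(x+\tau))^n\mathcal J(x+\tau)\,dx.
\end{align*}
Letting $j\to\infty$, we obtain $(\ddc(V+q))^n\ge\tilde f^{\,n}\sigma$ in $B$, where
$$\tilde f(\Phi(x))=f(\Phi(x+\tau))\Big(\frac{\mathcal J(x+\tau)}{\mathcal J(x)}\Big)^{1/n}\ge f(\Phi(x))-Cm$$
by \eqref{modf} and \eqref{scal}. We apply Proposition \ref{facts} (iii) with $\nu=\mathbf 1_L\sigma$. Since $f$ vanishes outside $L$, we get $(\ddc v)^n\ge f^n\sigma$ for $C_3$ large.

The measures $f^n\sigma$ and $g^ndV$ are mutually singular, so Steps 2 and 3 together prove (i).
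\end{proof}

\section{A uniform estimate}\label{secest}

We can now establish the central estimate.

\begin{theorem}\label{thmest}
There is a constant $C$, depending only on $\Om,S,L,\alpha,\beta,\Gamma$, such that $M(u,b)\le C$ for every normalized solution $u$ and every $b\ge0$ for which $M(u,b)$ is finite.
\end{theorem}

Suppose that this is false. Then there are normalized solutions $u_k$ and numbers $b_k\ge0$ such that
$$1\le M_k:=M(u_k,b_k)<\infty\qquad\text{and}\qquad M_k\to\infty.$$
Let $m_k$ and $W_k$ be the corresponding functions from Section \ref{secmod}. For $x\in L$, we put
$$\overline W(x)=\limsup_{k\to\infty,\ L\ni y\to x}W_k(y),\qquad K=\overline{\{x\in L:\overline W(x)>0\}}.$$
By compactness, $W_k\to0$ uniformly on every compact subset of $L\setminus K$. Four lemmas will lead to a contradiction.

\begin{lemma}\label{lemQ}
For every holomorphic polynomial $Q$ there is a constant $C_Q$ such that
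\begin{equation}\label{eqQ}
u_k(z+Q(z)\xi)-u_k(z)\le C_Q|\xi|^\beta+\sup_{x\in L}W_k(x)\,m_k(|Q(x)||\xi|)
\end{equation}
for all $k$, all $\xi\in\C^n$, and all $z\in\cOm$ with $z+Q(z)\xi\in\cOm$.
\end{lemma}

\begin{proof}
The functions $u_k$ are uniformly bounded, so we may assume that $|\xi|$ is small in terms of $Q$. Put $G(z)=z+Q(z)\xi$ and $D=\Om\cap G^{-1}(\Om)$.

If $z$ or $G(z)$ lies on $\partial\Om$, then \eqref{eqQ} follows from Lemma \ref{lembdry}. If $z\in L$, it follows from the definition of $W_k$. Thus \eqref{eqQ} holds on $\partial(D\setminus L)$, and it remains to prove it in $D\setminus L$.

In this open set, $(\ddc u_k)^n=g_k^ndV$, where $g_k$ is the density attached to $u_k$. The map $G$ is locally biholomorphic in $D$, and
$$(g_k\circ G)\,|\det DG|^{2/n}\ge g_k-C_Q|\xi|^\beta.$$
By Proposition \ref{facts} (iii), the Monge-Amp\`ere measure of $u_k\circ G+C_Q|\xi|^\beta\chi$ is at least $g_k^ndV$. We compare this function with $u_k$ on $D\setminus L$, using Proposition \ref{facts} (i). Since $\chi$ is bounded, this gives \eqref{eqQ} with a larger $C_Q$.
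\end{proof}

\begin{lemma}\label{lemhull}
The set $K$ is nonempty, and $W_k\to0$ uniformly on every compact subset of $\cOm\setminus\widehat K$.
\end{lemma}

\begin{proof}
Taking $Q=1$ in \eqref{eqQ} and using \eqref{scal}, we find
$$1=\sup_{\cOm}W_k\le\frac C{M_k}+\sup_LW_k.$$
So $K\ne\emptyset$.

Let $z_0\in\cOm\setminus\widehat K$. Choose a polynomial $P$ with $|P|<1$ on $K$ and $|P|>2$ on a neighborhood $U$ of $z_0$. The set $L\cap\{|P|\ge1\}$ is compact and disjoint from $K$. Hence $W_k\le\eps_k$ on it, with $\eps_k\to0$.

Fix an integer $l\ge1$ and put $Q=P^l$. For $z\in U\cap\cOm$ and $w\in\cOm$, let $t=|w-z|$ and $\xi=(w-z)/Q(z)$. Then $|\xi|\le2^{-l}t$. If $x\in L$ and $|P(x)|\le1$, then
$$W_k(x)\,m_k(|Q(x)||\xi|)\le2^{-l\alpha}m_k(t).$$
At the other points of $L$, the left-hand side is at most $C_Q\eps_km_k(t)$. Therefore \eqref{eqQ} gives
$$\sup_{U\cap\cOm}W_k\le\frac{C_Q}{M_k}+2^{-l\alpha}+C_Q\eps_k.$$
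We let $k\to\infty$ and then $l\to\infty$.
\end{proof}

The next lemma is where peak points are used.

\begin{lemma}\label{lemtan}
Let $a$ be a peak point of $K$. For every $\eps>0$ there are $\eta>0$ and $k_0$ such that
$$|u_k(y')-u_k(y)|\le\eps\,m_k(|y'-y|)\qquad\text{for }k\ge k_0\text{ and }y,y'\in S\cap B(a,\eta).$$
\end{lemma}

\begin{proof}
It suffices to prove the estimate with $C\eps$ in place of $\eps$. We use the notation of Proposition \ref{proptrans} at $a$, and fix $J$ so that $r\le\eps$.

Let $H$ be an entire function with $H(a)=1$ and $|H|<1$ on $\widehat K\setminus\{a\}$. Replacing $H$ by a power, we may assume that $|H|<1/2$ on $\widehat K\cap\partial B$. Put
$$D=B\cap\{|H|<1+\eps\},\qquad E=\partial D\cap\{|H|\ge1/2\}.$$
A point of $E$ either satisfies $|H|=1+\eps$ or lies on $\partial B$. In both cases it is outside $\widehat K$. By Lemma \ref{lemhull}, there is $k_0$ such that $W_k\le\eps$ on $E$ for all $k\ge k_0$.

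Let $k\ge k_0$ and $|\tau|\le r_0$, and write $m=m_k(|\tau|)$. Let $v$ be the function that Proposition \ref{proptrans} associates with $u_k$ and $\tau$, and set
$$w=v+2C_0m\,(|H|-1).$$
This function is plurisubharmonic and $(\ddc w)^n\ge(\ddc u_k)^n$ in $D$. By Proposition \ref{proptrans} (ii),
\begin{align*}
w-u_k&\le2C_0\eps m+2C_0\eps m&&\text{on }E,\\
w-u_k&\le C_0(1+\eps)m-C_0m&&\text{on }\partial D\setminus E.
\end{align*}
The comparison principle gives $w-u_k\le4C_0\eps m$ in $D$. Hence $v-u_k\le6C_0\eps m$ on $D\cap\{|H|>1-\eps\}$, which is a neighborhood of $a$ independent of $k$ and $\tau$. For $\Phi(x)$ in this neighborhood, Proposition \ref{proptrans} (iii) gives
$$u_k(\Phi(x+\tau))-u_k(\Phi(x))\le6C_0\eps\,m_k(|\tau|).$$
Two points $y,y'\in S$ close to $a$ can be written as $\Phi(x)$ and $\Phi(x+\tau)$, with $|\tau|\le C|y'-y|$. The estimate now follows from \eqref{scal} and from exchanging $y$ and $y'$.
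\end{proof}

\begin{lemma}\label{lemnor}
If $a$ is a peak point of $K$, then $\overline W(a)=0$.
\end{lemma}

\begin{proof}
Fix $R\ge2$ and $\eps>0$, and let $\eta$ and $k_0$ be given by Lemma \ref{lemtan}, with $\eta$ small. Let $t_0>0$ be small in terms of $R$ and $\eta$. Take $k\ge k_0$, $y\in L\cap B(a,\eta/2)$ and $w\in\cOm\setminus\{y\}$, and put $t=|w-y|$.

If $t\ge t_0$, then Lemma \ref{lembdry} and \eqref{scal} give
\begin{equation}\label{eqfar}
u_k(w)-u_k(y)\le C\le\frac C{t_0^\beta M_k}\,m_k(t).
\end{equation}

Suppose that $t<t_0$. Since $\C^n=T_yS\oplus iT_yS$, we can write $w-y=p+iq$ with $p,q\in T_yS$ and $|p|+|q|\le Ct$. The function
$$h(\zeta)=u_k(y+p+\zeta q)-u_k(y)$$
is continuous and subharmonic near the disc $\{|\zeta|\le R\}$. On this disc,
$$h\le m_k(CRt)\le CR^\beta m_k(t).$$
For real $\zeta\in[-R,R]$, the point $y+p+\zeta q$ lies on the affine tangent space of $S$ at $y$. It is therefore within $CR^2t^2$ of a point $y'\in S$ with $|y'-y|\le CRt$. By Lemma \ref{lemtan} and \eqref{scal},
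$$h(\zeta)\le\eps\,m_k(CRt)+m_k(CR^2t^2)\le\big(C\eps R+(CR^2t_0)^\alpha\big)m_k(t).$$
In the upper half-disc of radius $R$, the harmonic measure of the semicircle at $i$ is $\frac4\pi\arctan\frac1R\le\frac2R$. Consequently,
\begin{equation}\label{eqnear}
u_k(w)-u_k(y)=h(i)\le\big(CR^{\beta-1}+C\eps R+(CR^2t_0)^\alpha\big)m_k(t).
\end{equation}

Since $M_k\to\infty$, \eqref{eqfar} and \eqref{eqnear} give
$$\overline W(a)\le CR^{\beta-1}+C\eps R+(CR^2t_0)^\alpha.$$
We let $t_0\to0$, then $\eps\to0$, and finally $R\to\infty$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thmest}]
By Lemma \ref{lemhull}, $K$ is a nonempty compact subset of $S$. By Theorem \ref{thmpeak}, it has a nonempty relatively open subset consisting of peak points. By Lemma \ref{lemnor}, $\overline W$ vanishes on this subset. But $\{\overline W>0\}$ is dense in $K$ by definition, which is a contradiction.
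\end{proof}

\section{Proofs of Theorem \ref{main} and Corollaries \ref{cor1} and \ref{cor2}}\label{secproof}

\subsection{Proof of Theorem \ref{main}}
Let $L\subset S$ be a nonempty compact set containing $\operatorname{supp}f$, and let $\Gamma=0$. The problem is unchanged when $u,f,g,\varphi$ are multiplied by the same positive constant. We may therefore assume that $\|f\|_{C^\beta}+\|g\|_{C^\beta}+\|\varphi\|_{C^{2\beta}}\le1$, and we must bound $\|u\|_{C^\beta}$.

By Lemma \ref{lemchi}, $\mu\le(\ddc\chi)^n$. Theorem \ref{nguyen} and the comparison principle show that \eqref{DP} has a unique solution $u$, and that $u\in C^\alpha(\cOm)$ for some $0<\alpha\le\beta$. This solution is normalized, and $M(u,b)<\infty$ for every $b>0$. Theorem \ref{thmest} gives
$$|u(z)-u(w)|\le C\max\{|z-w|^\beta,\,b|z-w|^\alpha\},$$
with $C$ independent of $b$. Letting $b\to0$, we obtain $u\in C^\beta(\cOm)$.

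We now apply Theorem \ref{thmest} again, with $\alpha=\beta$ and $b=0$. Together with Lemma \ref{lembdry}, it bounds $\|u\|_{C^\beta}$ by a constant depending only on $\Om,S,L$ and $\beta$. \qed

\subsection{Proof of Corollary \ref{cor1}}
We have $\mu=f^n\sigma$ with $f$ smooth and positive, so Theorem \ref{main} applies for every $\beta<1$.

Suppose that $u$ is differentiable at $a\in S$, and let $\ell$ be its affine approximation at $a$. The Chern-Levine-Nirenberg inequality is invariant under dilations, so
$$\mu(B(a,r))=\int_{B(a,r)}(\ddc(u-\ell))^n\le C\sup_{B(a,2r)}|u-\ell|^n=o(r^n).$$
This is impossible, because $\mu(B(a,r))\ge cr^n$ for some $c>0$ and all small $r$. \qed

\subsection{Proof of Corollary \ref{cor2}}
Put $F=e^{\lambda u/n}f$, so that $(\ddc u)^n=F^n\sigma$. Since $u$ is bounded, $F$ is bounded and there is $\Gamma$ such that
$$|F(x)-F(y)|\le\Gamma\big(|x-y|^\beta+|u(x)-u(y)|\big)\qquad\text{for }x,y\in S.$$
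For a small constant $c>0$, the function $cu$ is thus a normalized solution with data $(cF,0,c\varphi)$. By Theorem \ref{nguyen} and uniqueness, it belongs to $C^\alpha(\cOm)$ for some $0<\alpha\le\beta$. Theorem \ref{thmest} bounds $M(cu,b)$ uniformly in $b>0$, and we conclude by letting $b\to0$. \qed

\begin{remark}\label{final}
The condition $\beta<1$ is needed in Lemma \ref{lemnor}, where $R^{\beta-1}$ must tend to $0$. Whether the solution in Question \ref{question} is always Lipschitz remains open. The ambient space $\C^n$ provides the polynomials of Lemma \ref{lemhull} and the peak points of Theorem \ref{thmpeak}. On a compact K\"ahler manifold, the analogue of $\widehat K$ could contain compact curves and have no local peak points, so a further argument would be needed.
\end{remark}

\end{document}
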